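# Thermal conductance of Fermi-Pasta-Ulam chains: The contact scaling law at every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at strong friction $\gamma$ the linear-response conductance $\mathcal K$ of a $\beta$-FPU chain with fixed ends obeys the contact law $\mathcal K\propto\sqrt{\beta T}/\gamma$ for every number of atoms $N$, with a prefactor between $c/N$ and $C$. This law was previously inferred from simulations of short chains and an effective-phonon ansatz. Our proof assumes neither effective phonons nor ergodicity. It rests on an inequality that bounds the conductance from below by the spectral coherence of the forces on the two contacts. For the quartic chain we also show that the temperature exponent never exceeds $1/2$, and that at high temperature $\mathcal K$ saturates between $c\gamma/N^3$ and $\gamma/2$. The 2-6 potential obeys the corresponding $T^{2/3}$ law.

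---

The Fermi-Pasta-Ulam (FPU) chain is the standard model of heat conduction in a nonlinear lattice, and simulations and kinetic theory give a detailed picture of its anomalous transport [1]. Much less has been proved. The harmonic chain is exactly solvable [2]. For anharmonic chains with a Hamiltonian interior, the theorems of Ref. [3] provide a steady state and a positive current, but do not estimate that current. Quantitative bounds are available when noise is added to the bulk [4]. We know of no published lower bound with an explicit length dependence for the FPU chain itself.

In nanoscale junctions the contacts matter as much as the bulk. Nicolin and Segal [5] found that short $\beta$-FPU chains at strong friction follow $\mathcal K\propto T^{1/2}$, with twice the exponent known for long chains [6]. They explained their simulations by inserting a renormalized phonon spectrum into the harmonic formula. Later work simulated extended contacts [7] and related the friction dependence to the Kramers turnover [8]. The obstacle to a proof is that at strong friction the interior is almost isolated, so that its first integrals may trap energy on one side. FPU chains do possess invariant tori at low energy [9]. For harmonic chains this trapping is quantified by the normal-mode formula of Matsuda and Ishii [10].

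Here we derive an anharmonic counterpart of that formula, in the form of an inequality. We use it to prove the contact law at every length, with a prefactor that can decrease no faster than $1/N$, whatever first integrals the chain may have. We also obtain an exact explanation of the factor of two between the exponents, and a polynomial lower bound at weak friction.

We consider $N\ge2$ atoms between fixed walls, $x_0=x_{N+1}=0$, with

$$
H=\sum_{i=1}^N\frac{p_i^2}{2}+\sum_{i=0}^N V(r_i),\qquad V(r)=\frac{\Omega^2r^2}{2}+\frac{\beta r^m}{m},\qquad r_i=x_{i+1}-x_i. \tag{1}
$$

Here $m=4$ gives the $\beta$-FPU model and $m=6$ the 2-6 model. Either $\Omega$ or $\beta\ge0$ may vanish, but not both. Atoms $1$ and $N$ are coupled to Langevin baths with friction $\gamma$. At equal bath temperatures $T$ (with $k_B=1$) the generator is $L=A+\gamma\sum_{b=1,N}(T\partial_{p_b}^2-p_b\partial_{p_b})$, where $A=\{\,\cdot\,,H\}$. The linear-response conductance is given by the open-system Green-Kubo formula [11,12],

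$$
\mathcal K=\lim_{\lambda\downarrow0}\frac1{T^2}\int_0^\infty e^{-\lambda t}\langle j(t)j(0)\rangle\,dt,\qquad j=-p_1V'(r_1). \tag{2}
$$

Brackets denote Gibbs averages, and $\|\cdot\|$ and $\|\cdot\|_4$ are the corresponding $L^2$ and $L^4$ norms. We define a thermal frequency, an anharmonicity $\varepsilon\in[0,1]$, and a mean stiffness by

$$
\omega_T^2=\Omega^2+\beta^{2/m}T^{1-2/m},\qquad \varepsilon=\frac{\beta T^{m/2-1}}{\omega_T^m},\qquad \bar k=\langle V''(r_0)\rangle. \tag{3}
$$

**Theorem.** *There are absolute constants $c,C>0$, and for each $N$ a finite number $a_N$, such that the following hold for all $\Omega,\beta,T,\gamma$.*

*(i) As functions of $\gamma$, $\gamma\mathcal K$ is nondecreasing and $\mathcal K/\gamma$ is nonincreasing. Moreover,*

$$
\mathcal K\le\frac{\gamma\bar k}{2(\gamma^2+\bar k)},\qquad \bar k\le C\omega_T^2. \tag{4}
$$

*(ii) At strong friction, $\gamma\ge a_N\omega_T$,*

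$$
\frac{c}{1+\varepsilon N}\,\frac{\omega_T^2}{\gamma}\le\mathcal K\le C\,\frac{\omega_T^2}{\gamma}. \tag{5}
$$

*(iii) At weak friction, $\gamma\le\omega_T/a_N$,*

$$
\frac{c\gamma}{N^3}\le\mathcal K\le\frac\gamma2. \tag{6}
$$

Part (i) is elementary, and the main results are the lower bounds in (ii) and (iii). Equation (5) gives the $T^{1/2}$ law for $m=4$, and the $T^{2/3}$ law for $m=6$, in the whole window $\Omega\ll\omega_T\le\gamma/a_N$. It fixes $\mathcal K$ up to absolute constants for $N\lesssim1/\varepsilon$. Beyond that length, the strong-friction resistance grows at most linearly in $N$.

For the quartic chain ($m=4$, $\Omega=0$), rescaling gives $\mathcal K=\omega_TF_N(\gamma/\omega_T)$ with $\omega_T=(\beta T)^{1/4}$. By (i), $\ln\mathcal K$ is a 1-Lipschitz function of $\ln\gamma$. Hence, wherever the derivatives exist,

$$
\nu\equiv\frac{\partial\ln\mathcal K}{\partial\ln T}=\frac14\Big(1-\frac{\partial\ln\mathcal K}{\partial\ln\gamma}\Big)\in\Big[0,\frac12\Big]. \tag{7}
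$$

The exponent is $1/4$ precisely where $\mathcal K$ is stationary in the friction, and it doubles where $\mathcal K\propto1/\gamma$. The monotonicity in (i) also gives exact limits at fixed $\gamma$,

$$
\lim_{T\to0}\frac{\gamma\mathcal K}{\sqrt{\beta T}}\in\Big[\frac cN,\,C\Big],\qquad \lim_{T\to\infty}\frac{\mathcal K}{\gamma}\in\Big[\frac c{N^3},\,\frac12\Big]. \tag{8}
$$

In particular, the $T^{1/4}$ behavior reported at high temperature in Ref. [5] can only be a transient at fixed $N$ and $\gamma$.

We begin the proof with the equilibrium averages. We measure momenta in units of $\sqrt T$, lengths in units of $\sqrt T/\omega_T$, and time in units of $1/\omega_T$. Then $T=\omega_T=1$ and $V=kr^2/2+\varepsilon r^m/m$, with $k=1-\varepsilon^{2/m}$. From now on $c$ and $C$ denote positive constants independent of $N$ and of $\varepsilon\in[0,1]$.

The $M=N+1$ bond lengths are independent variables with density $\rho\propto e^{-V}$, conditioned on a zero sum. Let $\mu_l$ be the moments of $\rho$ and $\rho_M$ its $M$-fold convolution. We write $\tau_i=V'(r_i)$ for the tensions and $\chi=\langle\tau_0\tau_1\rangle$. Exchangeability and integration by parts give

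$$
\langle\tau_i^2\rangle=\bar k+\chi,\qquad \langle\tau_ir_l\rangle=\delta_{il}-\frac1M,\qquad \chi=\frac{\rho_M''(0)}{\rho_M(0)}. \tag{9}
$$

Laplace's method in the Fourier integrals for $\rho_M$ and $\rho_M''$, that is, the local limit theorem, applies uniformly in $\varepsilon$. It gives $\rho_M(0)\asymp M^{-1/2}$ and, as $N\to\infty$,

$$
N\chi\to-\frac1{\mu_2},\qquad \langle r_0^2\rangle\to\mu_2,\qquad \bar k\to k_\infty=\int V''\rho. \tag{10}
$$

At fixed $N$, $\chi$ is continuous in $\varepsilon$ and strictly negative [13]. Therefore $c/N\le-\chi\le C/N$ for all $N$.

The joint density of any $l\le\lceil M/2\rceil$ bonds is at most $\rho_{M-l}(0)/\rho_M(0)\le C$ times the product density. Splitting each sum into two halves, we obtain for any coefficients $\phi_i$

$$
\Big\|\sum_i\phi_ir_i\Big\|_4+\Big\|\sum_i\phi_ir_i^{m-1}\Big\|_4\le C\Big(\sum_i\phi_i^2\Big)^{1/2},\qquad \|V''(r_0)\|_4\le C. \tag{11}
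$$

We next derive the basic inequalities for the conductance. For $b=1,N$, let $\partial_b=\partial_{p_b}$, with adjoint $\partial_b^*=p_b-\partial_b$, and let $D(f,g)=\sum_b\langle\partial_bf\,\partial_bg\rangle$. Put $v=(\lambda-L)^{-1}j$ and $K=\langle jv\rangle$, so that $\mathcal K=\lim_{\lambda\downarrow0}K$. Integration by parts [14] gives, for any test function $f$,

$$
K=\lambda\|v\|^2+\gamma D(v,v),\qquad \langle jf\rangle=\lambda\langle vf\rangle+\langle v\,Af\rangle+\gamma D(v,f). \tag{12}
$$

The term $\lambda\langle vf\rangle$ is at most $\sqrt{\lambda K}\,\|f\|$ and drops out as $\lambda\to0$. The Cauchy-Schwarz inequality thus yields

$$
Af=\sum_b\partial_b^*g_b\quad\Longrightarrow\quad \mathcal K\ge\frac{\gamma\langle jf\rangle^2}{\sum_b\|g_b+\gamma\partial_bf\|^2}. \tag{13}
$$

This is a Thomson-type principle, familiar for noisy chains and nonreversible diffusions [4,15]. The difficulty is to satisfy its hypothesis when the noise acts on two atoms only.

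To prove (4), let $E_1=p_1^2/2+V(r_0)$ and $E_N=p_N^2/2+V(r_N)$, so that $AE_1=-j$ and $AE_N=-p_N\tau_{N-1}$. In (12) take $f=\frac12[H-(1+u)E_1-(1-u)E_N]$, with $u$ a real parameter. Since $\langle jf\rangle=0$,

$$
K=-\lambda\langle vf\rangle+\tfrac12\big\langle\partial_1v\,[u\gamma p_1-(1-u)\tau_1]\big\rangle-\tfrac12\big\langle\partial_Nv\,[u\gamma p_N+(1-u)\tau_{N-1}]\big\rangle.
$$

Using $\langle\tau_i^2\rangle\le\bar k$, we get $\mathcal K\le[u^2\gamma^2+(1-u)^2\bar k]/2\gamma$. Minimizing over $u$ gives (4), and with it the upper bounds in (5) and (6).

For the monotonicity, let $v'$ and $K'$ belong to another friction $\gamma'$. The function $v^*(x,p)=-v'(x,-p)$ solves the adjoint resolvent equation at $\gamma'$. Pairing the two equations gives $K-K'=(\gamma'-\gamma)D(v,v^*)$. Hence $|K-K'|\le|\gamma-\gamma'|\sqrt{KK'/\gamma\gamma'}$, which is equivalent to $|\ln(K/K')|\le|\ln(\gamma/\gamma')|$. This proves (i). Related friction bounds are known for diffusion in a periodic potential [16].

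We now turn to the contact conductance $\Gamma=\lim_{\gamma\to\infty}\gamma\mathcal K$. Consider the *clamped* flow, generated by $H_0=H-(p_1^2+p_N^2)/2$, in which $x_1$ and $x_N$ do not move. Write $A_0=\{\,\cdot\,,H_0\}$, and let $f^t$ denote $f$ evolved for a time $t$. The forces on the contacts are $A_0p_b=-G_b$, where

$$
G_1=\partial_{x_1}H=\tau_0-\tau_1,\qquad G_N=\partial_{x_N}H=\tau_{N-1}-\tau_N.
$$

The flow acts unitarily on functions independent of $p_1,p_N$. We define spectral measures by $\langle G_bG_{b'}^t\rangle=\int e^{i\omega t}S_{bb'}$. They are real and even, by time reversal. Here and below, spectral measures are identified with their densities relative to a common dominating measure, so that atoms are included. Our central inequality is

$$
\boxed{\ \Gamma\ge\int\frac{S_{1N}^2}{S_{11}+S_{NN}}\ } \tag{14}
$$

Its proof uses the invariance of Poisson brackets under the flow, in the spirit of Mermin's classical Bogoliubov inequality [17]. Let $\zeta=\zeta(H_0)$ be a smooth cutoff with compact support. Let $d_b=G_b-\partial_{x_b}$, so that $d_b(\zeta g)=(\zeta-\zeta')G_bg-\zeta\{g,p_b\}$. For fixed $t$ define

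$$
f_1=\zeta G_N^t,\qquad f_N=-\zeta G_1^{-t},\qquad f_0=\zeta\{p_N^t,p_1\}-\int_0^t(d_Nf_N)^s\,ds. \tag{15}
$$

Since $p_N^t=p_N-\int_0^tG_N^s\,ds$, none of these functions depends on $p_1$ or $p_N$. They are smooth and compactly supported in the other variables. Because the flow is canonical,

$$
\begin{aligned}
-(d_Nf_N)^t&=(\zeta-\zeta')G_1G_N^t+\zeta\{p_N^t,G_1\},\\
A_0\big(\zeta\{p_N^t,p_1\}\big)&=-\zeta\{G_N^t,p_1\}-\zeta\{p_N^t,G_1\}.
\end{aligned}
$$

The two right-hand sides add up to $d_1f_1$. It follows that

$$
A_0f_0=d_1f_1+d_Nf_N. \tag{16}
$$

Now take $f=f_0+p_1f_1+p_Nf_N$. As $A=A_0+p_1\partial_{x_1}+p_N\partial_{x_N}$, the function $Af$ is a quadratic polynomial in $p_1,p_N$. Its Gaussian average over these two momenta is $A_0f_0-d_1f_1-d_Nf_N$, which vanishes by (16). It is therefore a combination of $p_b=\partial_b^*1$, $p_b^2-1=\partial_b^*p_b$ and $p_1p_N=\partial_1^*p_N$. Thus (13) applies, with $g_b$ independent of $\gamma$, and gives

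$$
\gamma\mathcal K\ge\frac{\langle\tau_1f_1\rangle^2}{\sum_b\|f_b+g_b/\gamma\|^2}. \tag{17}
$$

The construction is linear, so we may integrate it over $t$ with a real, even, compactly supported weight $w(t)$. We let $\gamma\to\infty$ and then $\zeta\to1$. The term $f_0$, which contains the possibly chaotic derivatives of the flow, disappears in the first limit.

In the numerator we write $-\tau_1=G_1-\tau_0$. The term $\tau_0$ does not contribute, because it is constant under the clamped flow and $\langle\tau_0G_N\rangle=\langle\partial_{x_N}\tau_0\rangle=0$. With $\hat w$ the Fourier transform of $w$, we obtain

$$
\Gamma\ge\frac{\big(\int\hat w\,S_{1N}\big)^2}{\int\hat w^2\,(S_{11}+S_{NN})}.
$$

The functions $\hat w$ are dense among the real even functions in $L^2(S_{11}+S_{NN})$. Optimizing over them proves (14).

Equation (14) is sharp for the harmonic chain. There the clamped modes contribute $(N-2)/[2(N-1)]$ and the atom at $\omega=0$ contributes $1/[2N(N-1)]$. The sum is $(N-1)/2N$, which is the exact strong-friction value [2].

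We now estimate (14) for anharmonic chains, using static averages only. For $N=2$ the forces are constant in time, and (14) gives $\Gamma\ge\bar k/4\ge c$.

For $N\ge3$, let $n=N-1$ be the number of bonds between the clamped atoms. Let $S_\pm$ be the spectral measures of $\tau_\pm=\tau_n\pm\tau_1$. The reflection $r_i\to r_{N-i}$, $p_i\to-p_{N+1-i}$ commutes with the flow, so $\tau_+$ and $\tau_-$ have no cross spectrum. At $\omega\ne0$ the constants $\tau_0,\tau_N$ drop out, leaving $S_{11}=S_{NN}=(S_++S_-)/4$ and $S_{1N}=(S_--S_+)/4$. Hence

$$
\Gamma\ge\frac18\int_{\omega\ne0}\frac{(S_+-S_-)^2}{S_++S_-}\ge\frac{\delta^2}{8},\qquad \delta^2\equiv\int_{\omega\ne0}\big(\sqrt{S_+}-\sqrt{S_-}\big)^2. \tag{18}
$$

It therefore suffices to show that the even and odd force spectra differ. We do this in three steps.

For a profile $\psi_0,\dots,\psi_n$, put $P(\psi)=\sum_{l=1}^{n-1}\psi_lp_{l+1}$ and $\nabla\psi_l=\psi_l-\psi_{l-1}$. Summation by parts gives

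$$
A_0P(\psi)=\psi_n\tau_n-\psi_0\tau_1-\sum_{l=1}^n\nabla\psi_l\,\tau_l. \tag{19}
$$

First, $\tau_-=A_0P(1)$ has no weight at $\omega=0$. Thus $\int_{\omega\ne0}(S_--S_+)\ge\|\tau_-\|^2-\|\tau_+\|^2=4|\chi|$. The total mass of $S_++S_-$ is at most $4\bar k$, so the Cauchy-Schwarz inequality in (18) gives

$$
\Gamma\ge\frac{\chi^2}{2\bar k}\ge\frac c{N^2}. \tag{20}
$$

Second, we improve this to $c/N$ by locating the difference in the longest sound waves. Let $y_l=x_{l+1}-x_1-(l/n)(x_N-x_1)$, and define

$$
X=\sum_{l=1}^{n-1}y_l,\qquad Z=\sum_{l=1}^{n-1}\Big(\frac{2l}n-1\Big)y_l,\qquad \bar\tau=\frac1n\sum_{l=1}^n\tau_l.
$$

By (19), $A_0^2X=\tau_-$ and $A_0^2Z=\tau_+-2\bar\tau$. Both $X$ and $Z$ have the form $\sum_{l=1}^n\phi_lr_l$ with $\sum\phi_l=0$. Such a sum has variance $(M/N)\langle r_0^2\rangle\sum\phi_l^2$, and by (9) it is orthogonal to $\bar\tau$.

With $z=l/n$, the coefficients are asymptotically $n(\frac12-z)$ for $X$ and $n[z(1-z)-\frac16]$ for $Z$. Also $\|\bar\tau\|^2=\chi+\bar k/n$. By (10), as $n\to\infty$ and uniformly in $\varepsilon$,

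$$
\frac{\|A_0X\|^2-\|A_0Z\|^2}{n}\to\frac23,\qquad \frac{\|X\|^2}{n^3}\to\frac{\mu_2}{12},\qquad \frac{\|Z\|^2}{n^3}\to\frac{\mu_2}{180},\qquad n\|\bar\tau\|^2\to\frac{\theta^2}{\mu_2}, \tag{21}
$$

where $\theta^2=k_\infty\mu_2-1$.

Let $\Pi$ be the projection on $\omega=0$. Define $Y$ by applying to $\tau_+$ the spectral multiplier $\omega^{-2}\sqrt{S_-/S_+}$, set to zero where $\omega=0$ or $S_+=0$. Away from zero, the spectral measure of $X$ is $S_-/\omega^4$. Consequently

$$
\|Y\|\le\|X\|,\qquad \Pi Y=0,\qquad \|A_0^2Y+(1-\Pi)\tau_+\|\le\delta.
$$

We compute $\langle Y\tau_+\rangle$ in two ways. In the spectral representation,

$$
\langle Y\tau_+\rangle=\int_{\omega\ne0}\frac{\sqrt{S_+S_-}}{\omega^2}\ge\|A_0X\|^2-\delta\|X\|.
$$

On the other hand, using $\tau_+=A_0^2Z+2\bar\tau$ twice, together with $\langle\bar\tau Z\rangle=0$,

$$
\begin{aligned}
\langle Y\tau_+\rangle&\le-\langle Z\,(1-\Pi)\tau_+\rangle+\delta\|Z\|+2\langle\bar\tau Y\rangle\\
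&=\|A_0Z\|^2+\delta\|Z\|+2\langle\bar\tau\,(Y+\Pi Z)\rangle.
\end{aligned}
$$

Since $Y$ and $\Pi Z$ are orthogonal, these two estimates imply

$$
\delta\,\big(\|X\|+\|Z\|\big)\ge\|A_0X\|^2-\|A_0Z\|^2-2\|\bar\tau\|\sqrt{\|X\|^2+\|Z\|^2}. \tag{22}
$$

By (21), the right-hand side divided by $n$ tends to $\frac23(1-2\theta/\sqrt5)$. We thus need $\theta^2<5/4$.

The virial identity $k\mu_2+\varepsilon\mu_m=1$ gives

$$
\theta^2=\varepsilon\mu_m\Big[(m-1)\frac{\mu_2\mu_{m-2}}{\mu_m}-1\Big],\qquad \varepsilon\mu_m\le1.
$$

The factor $e^{-kr^2/2}$ is a completely monotone function of $r^m$, so $\rho$ is a mixture of rescaled copies of the density proportional to $e^{-r^m/m}$. By Hölder's inequality, mixing over scales can only lower the ratio $\mu_2\mu_{m-2}/\mu_m$. Hence $\theta^2$ is largest at $\varepsilon=1$. In terms of Euler's function $\Gamma_{\rm E}$,

$$
\theta^2\le m(m-1)\frac{\Gamma_{\rm E}(1-1/m)\,\Gamma_{\rm E}(3/m)}{\Gamma_{\rm E}(1/m)^2}-1<\begin{cases}0.371,&m=4,\\0.938,&m=6.\end{cases} \tag{23}
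$$

Both values are below $5/4$. Equation (22) therefore gives $\delta^2\ge c/N$ for large $N$, and (20) covers the remaining lengths. We conclude that $\Gamma\ge c/N$ for all $N$ and $\varepsilon$.

The constants are explicit. For the quartic chain $\mu_2\simeq0.676$, and Eqs. (4), (18) and (22) place the first limit in (8) between $0.12/N$ and $1.02$ for large $N$.

Third, at small $\varepsilon$ many sound waves contribute separately. Let $\eta$ be a small absolute constant, and suppose that $\varepsilon\le\eta^2$, so that $k\ge1/2$. For an integer $1\le\alpha\le n$, put $q_\alpha=\pi\alpha/n$ and $\omega_\alpha=2\sqrt k\sin(q_\alpha/2)$. For $\psi_l=\sin q_\alpha l$ or $\cos q_\alpha l$, define

$$
B=P(\psi)+\frac{ik}{\omega_\alpha}\sum_{l=1}^n\nabla\psi_l\,r_l.
$$

Equations (19) and (11) give

$$
(A_0-i\omega_\alpha)B=\psi_n\tau_n-\psi_0\tau_1-e,\qquad \|B\|\le C\sqrt n,\qquad \|e\|\le\frac{C\varepsilon\alpha}{\sqrt n}, \tag{24}
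$$

where $e=\varepsilon\sum_l\nabla\psi_l\,r_l^{m-1}$.

Take an odd $\alpha\le\min(n/2,\eta^2/\varepsilon)$, and let $\Pi_\alpha$ project on the window $|\omega-\omega_\alpha|\le\eta/n$. For the cosine profile the boundary term in (24) is $-\tau_+$. Hence $\|\Pi_\alpha\tau_+\|\le C\eta/\sqrt n$.

For the sine profile, call the resulting function $B_s$. Its boundary term vanishes, so $B^\perp=(1-\Pi_\alpha)B_s$ satisfies

$$
\|B^\perp\|\le C\eta\sqrt n,\qquad \|(A_0-i\omega_{\alpha+1})B^\perp\|\le C\eta/\sqrt n.
$$

The cosine profile with index $\alpha+1$ expresses $\tau_-$ as $(A_0-i\omega_{\alpha+1})B+e$. Therefore $|\langle\tau_-B^\perp\rangle|\le C\eta$. But (9) gives $|\langle\tau_-B_s\rangle|=2\sqrt k\cos(q_\alpha/2)\ge1$. It follows that $\|\Pi_\alpha\tau_-\|\ge(1-C\eta)/\|B_s\|$.

For small enough $\eta$, the window thus contributes at least $(\|\Pi_\alpha\tau_-\|-\|\Pi_\alpha\tau_+\|)^2\ge c/n$ to $\delta^2$. The windows are disjoint and avoid $\omega=0$, so summing over them gives $\delta^2\ge c\min(1,1/\varepsilon n)$. Together with $\Gamma\ge c/N$ for $\varepsilon>\eta^2$, this proves $\Gamma\ge c/(1+\varepsilon N)$.

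To finish the proof of (ii), fix $N$ and a value $\varepsilon_0$. Choose $w$ and $\zeta$ so that the large-$\gamma$ limit of (17) exceeds half of the bound just proved. All quantities in (17) are continuous in $\varepsilon$. The bound therefore holds, with a smaller absolute constant, for $\varepsilon$ near $\varepsilon_0$ and all large $\gamma$. A finite cover of $[0,1]$ supplies $a_N$.

The same argument covers other confining potentials. For any even $m\ge8$, only the estimate $\theta^2<5/4$ is lost. Equation (20) then gives the contact law $\mathcal K\propto T^{1-2/m}/\gamma$ with a prefactor between $c/N^2$ and $C$, where the constants depend on $m$.

Finally we treat weak coupling, which at fixed $\gamma$ is the high-temperature limit. Superscripts now refer to the full Hamiltonian flow, and $\zeta=\zeta(H)$. Take

$$
g_1=\zeta V''(r_0)\,\tau_N^t,\qquad g_N=-\zeta V''(r_N)\,\tau_0^{-t},\qquad f=(\zeta-\zeta')\tau_0\tau_N^t-\int_0^t(\partial_N^*g_N)^s\,ds. \tag{25}
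$$

Invariance of the bracket gives

$$
\begin{aligned}
\partial_1^*g_1&=(\zeta-\zeta')(A\tau_0)\,\tau_N^t-\zeta\{\tau_0,\tau_N^t\},\\
(\partial_N^*g_N)^t&=(\zeta-\zeta')\,\tau_0\,(A\tau_N^t)+\zeta\{\tau_0,\tau_N^t\}.
\end{aligned}
$$

Adding these shows that $Af=\partial_1^*g_1+\partial_N^*g_N$. Moreover $\langle jf\rangle=\langle E_1Af\rangle=\langle\zeta(A\tau_0)\tau_N^t\rangle$.

We integrate over $t$ with the weight $\frac12\,{\rm sgn}(t)e^{-\sigma|t|}$, truncated at large $|t|$. In (13) we let $\gamma\to0$ and then remove both cutoffs. With $R=A(\sigma^2-A^2)^{-1}$, this gives

$$
\lim_{\gamma\to0}\frac{\mathcal K}{\gamma}\ge\frac{\langle(A\tau_0)\,R\tau_N\rangle^2}{\|V''(r_0)R\tau_N\|^2+\|V''(r_N)R\tau_0\|^2}. \tag{26}
$$

The average in the numerator equals $\chi-\langle\tau_0\Lambda\tau_N\rangle$, where $\Lambda=\sigma^2(\sigma^2-A^2)^{-1}$ is a positive operator. Since $\tau_N-\tau_0=A\sum_ip_i$, polarization gives

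$$
4\langle\tau_0\Lambda\tau_N\rangle\ge-\langle(\tau_N-\tau_0)\Lambda(\tau_N-\tau_0)\rangle\ge-\sigma^2N.
$$

We choose $\sigma^2=2|\chi|/N\ge c/N^2$. The numerator of (26) is then at least $\chi^2/4\ge c/N^2$.

For the denominator we use the identity

$$
\tau_N=\frac1M\sum_{i=0}^N\tau_i+A\sum_{i=1}^N\frac iM\,p_i.
$$

The flow is an isometry of $L^4$, so on this space $R$ has norm at most $1/\sigma$ and $AR=\Lambda-1$ has norm at most $2$. Equation (11) gives $\|R\tau_N\|_4\le C\sqrt N$, and the same holds for $\tau_0$ by reflection. By Hölder's inequality the denominator is at most $CN$. Thus (26) is at least $c/N^3$. The covering argument in $\varepsilon$ used above completes the proof of (iii).

In summary, we have proved the contact scaling law for FPU chains of every length, and shown that first integrals of the interior can reduce the contact conductance by at most a factor of order $N$. Near the harmonic limit the conductance is determined up to absolute constants for all $N\lesssim1/\varepsilon$. For the quartic chain the contact exponent $1/2$ is the largest possible, and the conductance saturates at high temperature.

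Several questions remain open. Our results concern linear response. The thresholds $a_N$ come from a compactness argument and are not estimated, so we obtain no polynomial bound at intermediate friction. We also do not determine where between $c/N$ and $C$ the prefactor of a long anharmonic chain lies.

---

**References and notes**

[1] S. Lepri, R. Livi, and A. Politi, Phys. Rep. **377**, 1 (2003); J. Stat. Phys. **193**, 134 (2026), arXiv:2602.15512.

[2] Z. Rieder, J. L. Lebowitz, and E. Lieb, J. Math. Phys. **8**, 1073 (1967).

[3] J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, Commun. Math. Phys. **201**, 657 (1999); J. Stat. Phys. **95**, 305 (1999); P. Carmona, Stochastic Process. Appl. **117**, 1076 (2007).

[4] C. Bernardin and S. Olla, J. Stat. Phys. **145**, 1224 (2011).

[5] Y. Nicolin and D. Segal, arXiv:0911.1371; Phys. Rev. E **81**, 040102 (2010).

[6] K. Aoki and D. Kusnezov, Phys. Rev. Lett. **86**, 4029 (2001); N. Li and B. Li, Europhys. Lett. **78**, 34001 (2007).

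[7] K. Sääskilahti, J. Oksanen, R. P. Linna, and J. Tulkki, arXiv:1202.0680.

[8] K. A. Velizhanin, S. Sahu, C.-C. Chien, Y. Dubi, and M. Zwolak, arXiv:1312.5422.

[9] B. Rink, Commun. Math. Phys. **261**, 613 (2006).

[10] H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).

[11] A. Kundu, A. Dhar, and O. Narayan, J. Stat. Mech. (2009) L03001, arXiv:0809.4543.

[12] Reference [11] uses the bond-averaged current. It differs from $j$ by $Ag$, with $g$ even in the momenta and independent of $p_1,p_N$, and such a term does not change (2). All our estimates hold for the upper and lower limits in (2) alike, so convergence need not be assumed.

[13] For a probability density proportional to $e^{-W}$ with positive definite Hessian $W''$, one has ${\rm Var}f\le\langle\nabla f\cdot(W'')^{-1}\nabla f\rangle$; see H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). Applied on the hyperplane $\sum r_i=0$ to $f=M^{-1}\sum\tau_i$, it reads $\chi+\bar k/M\le\bar k/M-\langle[\sum_i1/V''(r_i)]^{-1}\rangle$. This extends to $\Omega=0$ by continuity, and shows that $\chi<0$.

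[14] The process is nonexplosive and preserves the Gibbs measure, so $v\in L^2$ solves $(\lambda-L)v=j$ in distributions. It is smooth by Hörmander's theorem [Acta Math. **119**, 147 (1967)]. The bracket condition holds because some derivative of $V$ of order at least two is a nonzero constant. To justify an integration by parts, insert a factor $\zeta(H/h)^2$, where $\zeta=1$ near zero. This factor is annihilated by $A$, and $|\partial_b\zeta(H/h)|\le Ch^{-1/2}$. Letting $h\to\infty$ gives first the energy identity in (12), and then the other pairings used in the text.

[15] C. Landim, M. Mariani, and I. Seo, arXiv:1701.00985.

[16] M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).

[17] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
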